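\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\CC{\mathbb{C}}
\def\QQ{\mathbb{Q}}
\def\PP{\mathbb{P}}
\def\ZZ{\mathbb{Z}}
\def\VV{\mathbb{V}}
\def\co{\mathcal{O}}
\def\cx{\mathcal{X}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cK{\mathcal{K}}
\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\van{\mathrm{van}}
\def\pr{\mathrm{pr}}
\def\rk{\mathrm{rk}}
\def\sing{\mathrm{sing}}
\def\IC{\mathrm{IC}}

\begin{document}

\title[Palindromic linear sections]{Palindromicity of singular linear sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

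\begin{abstract}
We answer Brosnan's question on the palindromicity of hyperplane sections. Every hyperplane section of a general complete intersection has symmetric Betti numbers, with the exception of cubic surfaces and of even-dimensional quadrics and intersections of two quadrics. We then treat sections of arbitrary codimension, and prove that all linear sections of a general hypersurface of degree $d\geq 2$ in $\PP^N$ ($N\geq 3$) have symmetric Betti numbers if and only if $d\geq 2N-2$. Both results rest on a formula for the cohomology of a hypersurface section above the middle degree, in which the singular locus may have any dimension.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

The hyperplane sections of a smooth projective variety all have the same cohomology below the middle degree. Above it, the singular ones may acquire extra classes, and the symmetry of the Betti numbers is then lost. Brosnan \cite{Br} showed that such classes obstruct the existence of good compactifications of the associated family of intermediate Jacobians. Since Laza, Sacc\`a and Voisin \cite{LSV} had constructed such a compactification for a general cubic fourfold, it followed that \emph{every} hyperplane section of a general cubic fourfold has symmetric Betti numbers. This led him to ask whether the same holds for other general complete intersections. For surfaces, the property says that all hyperplane sections are irreducible, and follows from the Noether--Lefschetz theorem where that applies. For cubic fourfolds it was made precise by Marquand and Viktorova \cite{MV}, who traced the extra classes to planes and cubic scrolls. The purpose of this paper is to settle the question in all dimensions and multidegrees, and to extend the answer to linear sections of any codimension in a hypersurface.

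Our basic setting is a smooth projective variety $Z$ of dimension $n+1$, a smooth hypersurface section $X\subset Z$ of degree $d$, and an arbitrary hypersurface section $D\subset Z$ of degree $e<d$. Nothing is assumed about the singularities of $D$ or of $Y:=X\cap D$. We show in \S\ref{S1} that the Gysin map $H^j(Y)\to H^{j+2}(D)$ is an isomorphism for $j>n$, and that
\begin{equation}\label{eq0}
H^n_{\van}(X)\overset{r}{\longrightarrow} H^n(Y)\longrightarrow H^{n+2}(D)\longrightarrow 0
\end{equation}
is exact (Theorem \ref{th-gysin}). So an extra class on $Y$ is either inherited from $D$ or restricted from the vanishing cohomology of $X$. The second possibility is excluded in \S\ref{S2} when $X$ is general and $H^n_{\van}(X)$ is not of Tate type, simultaneously for all $D$ of degree at most $d-2$ (Theorem \ref{th-gen}).

Brosnan's question is taken up in \S\ref{S3}. The answer is affirmative for all complete intersections except cubic surfaces, even-dimensional quadrics, and even-dimensional intersections of two quadrics, for which it is negative (Theorem \ref{th-ci}). In particular, outside these cases his obstructions vanish for a general complete intersection (Corollary \ref{cor-ic}).

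The last section \S\ref{S4} concerns linear sections of a general hypersurface $X\subset \PP^N$ of degree $d$. If $d\leq 2N-3$ then $X$ contains a line, and hence (for $d\geq 2$) a reducible plane section. We prove that as soon as the lines disappear, every linear section of every dimension has symmetric Betti numbers. More precisely, $d\geq 2N-m-1$ suffices for the sections of dimension $m$ (Theorem \ref{th-lin}). Besides \eqref{eq0}, the proof uses a variant of Green's theorem \cite{Gr} on base-point-free linear systems, in which the codimension is replaced by twice a number of generators (Lemma \ref{lem-green}). The bound $2N-2$ is familiar from the work of Ein \cite{Ei} and Voisin \cite{Vo96} on subvarieties of general hypersurfaces, and our use of the linear group and of kernel bundles is in the spirit of those papers.

Special cases of \S\ref{S1} have appeared before. For a hyperplane section of a hypersurface, the connectivity statement behind \eqref{eq0} is due to Dimca \cite{Di}. Di Gennaro and Franco \cite{DF} related the factoriality of complete intersection threefolds with isolated singularities to the algebraic cycles on smooth hypersurfaces through them; compare Corollary \ref{cor-fact}.

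We work over $\CC$, and cohomology has rational coefficients unless stated otherwise. ``General'' refers to a dense Zariski open set, and ``very general'' to a countable intersection of these. We write $H^n_{\van}(X):=\ker\{H^n(X)\to H^{n+2}(Z)\}$, which is the primitive cohomology $H^n_{\pr}(X)$ when $Z$ is a complete intersection. Two more terms are used throughout, the first taken from \cite{Br}.

\begin{defn}
A projective variety $Y$ of dimension $m$ (possibly reducible) is \emph{palindromic} if $b_{m+i}(Y)=b_{m-i}(Y)$ for all $i$. A Hodge structure of weight $n$ is \emph{of Tate type} if it is nonzero and purely of type $(\tfrac{n}{2},\tfrac{n}{2})$.
\end{defn}

\section{A Lefschetz theorem without transversality}\label{S1}

Let $Z\subset \PP^N$ be smooth and irreducible of dimension $n+1\geq 2$. Let $F$ and $G$ be forms of degrees $d>e\geq 1$, neither vanishing identically on $Z$, and put
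$$X:=Z\cap V(F),\qquad D:=Z\cap V(G),\qquad Y:=X\cap D.$$
We assume that the scheme $X$ is smooth. It is then irreducible, and $X\not\subset D$ since $d>e$; so $Y$ is an ample divisor on $X$.

For a form $A$ of degree $d-e$, set $X_A:=Z\cap V(F+GA)$. Then $X_A\cap D=Y$ for all $A$. The forms $A$ for which $X_A$ is smooth of dimension $n$ make up a Zariski open set $T$ containing $0$. The following observation lets us move $X$ within this family.

\begin{lem}\label{lem-iso}
Let $\pi\colon \cx\to T$ be a proper submersion of complex manifolds, and $Y\times T\hookrightarrow \cx$ a closed embedding over $T$, with $Y$ a reduced compact complex space. Then there is a $C^{\infty}$ connection on $\pi$ whose parallel transport fixes $Y$ pointwise.
\end{lem}

\begin{proof}
Choose local coordinates $(x,t)$ on $\cx$ in which $\pi(x,t)=t$. Differentiate $x_j|_{Y\times T}$ with respect to $t_i$, using the product structure, and extend the result locally to a holomorphic function $a_{ij}$ on $\cx$. The vector fields $\partial_{t_i}+\sum_j a_{ij}\partial_{x_j}$ define a local connection for which every section $\{y\}\times T$ is horizontal. This property is preserved when local connections are glued by a partition of unity. Parallel transport exists because $\pi$ is proper.
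\end{proof}

We shall need the Lefschetz theorem in the following form \cite[II.1.2]{GM}: if $U$ is a smooth connected variety of dimension $n+1$, $\iota\colon U\to \PP^M$ has finite fibers, and $H$ is a general hyperplane, then the inclusion $\iota^{-1}(H)\hookrightarrow U$ is $n$-connected. (That is, it is bijective on $\pi_i$ for $i<n$ and surjective for $i=n$.)

\begin{prop}\label{prop-lef}
The inclusion $X\setminus D\hookrightarrow Z\setminus D$ is $n$-connected.
\end{prop}

\begin{proof}
The quotient $F/G$ and the monomials of degree $d-e\geq 1$ define an injective morphism $\iota\colon Z\setminus D\to \PP^M$. The preimage of a general hyperplane is $X_A\setminus D$ for a general $A\in T$. So the assertion holds for such an $X_A$.

Join $0$ to $A$ by a path in the connected set $T$, and apply Lemma \ref{lem-iso}. Since each member of the family meets $D$ exactly in $Y$, parallel transport is an isotopy inside $Z\setminus D$ carrying $X\setminus D$ diffeomorphically onto $X_A\setminus D$.
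\end{proof}

Write $\imath\colon X\hookrightarrow Z$ and $\jmath\colon Z\setminus X\hookrightarrow Z$, and put $\cK:=R\jmath_*\ZZ[1]$. Since $X$ is smooth, there is a distinguished triangle
\begin{equation}\label{eq-tri}
\cK\to \imath_*\ZZ_X\to \ZZ_Z[2]\overset{+1}{\longrightarrow}.
\end{equation}
Its restriction to $D$ defines Gysin maps $\gamma^j\colon H^j(Y,\ZZ)\to H^{j+2}(D,\ZZ)$.

\begin{thm}\label{th-gysin}
The map $\gamma^j$ is an isomorphism for $j>n$, and the sequence \eqref{eq0}, in which $r$ is restriction, is exact with integer coefficients.
\end{thm}

\begin{proof}
Since $Z\setminus X$ is affine of dimension $n+1$, we have $H^j(Z,\cK)=0$ for $j>n$. By Poincar\'e duality, the map $H^j_c(X\setminus D,\ZZ)\to H_c^{j+2}(Z\setminus D,\ZZ)$ induced by \eqref{eq-tri} is the pushforward on $H_{2n-j}$. By Proposition \ref{prop-lef} it is bijective for $j>n$ and surjective for $j=n$. Hence $H^j_c(Z\setminus D,\cK)=0$ for $j>n$ as well.

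The long exact sequence of the pair $(Z,D)$ now shows that $H^j(D,\cK)=0$ for $j>n$, and that $H^n(Z,\cK)\to H^n(D,\cK)$ is onto. So in
$$H^j(D,\cK)\to H^j(Y,\ZZ)\overset{\gamma^j}{\to} H^{j+2}(D,\ZZ)\to H^{j+1}(D,\cK),$$
the map $\gamma^j$ is bijective for $j>n$ and surjective for $j=n$. Moreover $\ker(\gamma^n)$ is the image of $H^n(Z,\cK)\to H^n(X,\ZZ)\to H^n(Y,\ZZ)$, and the first of these two maps has image $H^n_{\van}(X,\ZZ)$.
\end{proof}

\begin{rem}
The hypothesis $e<d$ cannot be relaxed. Let $X=V(F)\subset Z=\PP^3$ be any smooth surface of degree $d\geq 2$. Take $G=F+\epsilon G_1G_2$, where $G_1,G_2$ are general forms of positive degrees adding up to $d$, and $\epsilon\neq 0$ is small. Then $D$ is smooth, while $Y$ has two components, both orthogonal to $H^2_{\van}(X)$. So \eqref{eq0} is not exact.
\end{rem}

\section{Sections of a general divisor}\label{S2}

To make use of \eqref{eq0} we must control $r$. Its kernel is a sub-Hodge structure of $H^n_{\van}(X)$. When the latter is irreducible, it is therefore enough to exhibit one nonzero class in $\ker(r)$.

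\subsection*{Vanishing cycles}
We recall the relevant facts about the linear system of degree $d\geq 2$ sections of $Z$; see \cite[Ch.~2--3]{Vo}. Call a member \emph{one-nodal} if its singular locus is a single ordinary double point. The vanishing cycles of one-nodal members are conjugate up to sign under monodromy, and span $H^n_{\van}(X)$. In particular they are all nonzero if $H^n_{\van}(X)\neq 0$. In that case the intersection form on $H^n_{\van}(X)$ is nondegenerate, and the monodromy group $\Gamma$ of a Lefschetz pencil acts absolutely irreducibly. By \cite[5.10]{De74} and \cite[4.4.1]{De80}, $\Gamma$ is Zariski dense in the symplectic group for $n$ odd, and is either finite or Zariski dense in the orthogonal group for $n$ even. This has a well-known consequence.

\begin{lem}\label{lem-irr}
Consider a family of smooth pairs $X\subset Z$ over a smooth irreducible variety, which includes the smooth members of a Lefschetz pencil. If $H^n_{\van}(X)$ is nonzero and not of Tate type, then it is an irreducible Hodge structure for the very general member.
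\end{lem}

\begin{proof}
If $\Gamma$ were finite, the theorem of the fixed part (on a finite cover) would make the Hodge decomposition flat along the pencil. By absolute irreducibility there would then be only one Hodge type. So $\Gamma$ is infinite. For $n$ even the rank is at least $3$, since otherwise the polarization would be definite and $\Gamma$ finite. Thus the identity component of the Zariski closure of $\Gamma$ acts irreducibly, whatever the parity of $n$. At a very general point the Mumford--Tate group contains a finite-index subgroup of the monodromy group \cite[7.5]{De72}, and it preserves every sub-Hodge structure.
\end{proof}

\subsection*{The restriction map}
We can now show that \eqref{eq0} degenerates for general $X$.

\begin{thm}\label{th-gen}
Let $X\subset Z$ be a general section of degree $d\geq 3$, and assume that $H^n_{\van}(X)$ is not of Tate type. Then for \emph{every} hypersurface section $D\subset Z$ of degree $e\leq d-2$, we have
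$$H^j(X\cap D)\cong H^{j+2}(D)\qquad (j\geq n).$$
If $H^{n,0}_{\van}(X)\neq 0$, the same holds for $e=d-1$.
\end{thm}

\begin{proof}
By Theorem \ref{th-gysin} we must show that $r=0$, and we may assume $H^n_{\van}(X)\neq 0$. Over the variety of pairs $(F,G)$, the map $r$ is a morphism from a local system to a constructible sheaf. So the set of those $X$ for which $r\neq 0$ for some $D$ is constructible, and it suffices to treat a very general $X$. By Lemma \ref{lem-irr}, we need only prove that $\ker(r)\neq 0$. This is clear if $H^{n,0}_{\van}(X)\neq 0$, because $F^nH^n(Y)=0$ when $\dim(Y)<n$.

Suppose then that $d-e\geq 2$. We claim that some $X_A$ is one-nodal, with its node off $Y$. The member $X_A$ is singular at $y\in Y$ precisely when $dF+A(y)\,dG$ vanishes on $T_yZ$. As $dF\neq 0$ there, this condition on $A$ defines either the empty set or an affine hyperplane $\{A(y)=c_y\}$. These hyperplanes lie in the complement of $T$, so there are only finitely many of them.

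Fix $p\in Z\setminus D$, and consider the affine space of those $A$ for which $(F+GA)|_Z$ vanishes to order at least $2$ at $p$. It is nonempty, and stable under adding any form of degree $d-e$ that is singular at $p$. Since $d-e\geq 2$, such forms have no common zero other than $p$, and have arbitrary quadratic part at $p$. So a general $A$ in this space avoids the hyperplanes above, and $X_A$ has a node at $p$. By Bertini, $X_A$ is smooth off $D\cup\{p\}$. This proves the claim.

For $A'\in T$ near $A$, the vanishing sphere in $X_{A'}$ lies near $p$ and is disjoint from $Y$. Its Poincar\'e dual is a nonzero class in the kernel of $H^n_{\van}(X_{A'})\to H^n(Y)$. These restriction maps form a morphism of local systems on the connected set $T$, so the kernel is nonzero at $A'=0$ too.
\end{proof}

\begin{example}
Let $X\subset \PP^{n+1}$ be general of degree $d\geq 4$, with $n\geq 2$, and let $D$ be any quadric. If $D$ has odd rank, it has the Betti numbers of $\PP^n$. If it has rank $2s$, it has one extra class, in degree $2n-2s+2$. So $X\cap D$ is palindromic unless $D$ has even rank $2s\leq n$. In that case it has exactly one extra class above the middle, in degree $2n-2s$, and its singular locus has dimension at least $n-2s$. The answer depends only on the rank of $D$, however $D$ is placed relative to $X$.
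\end{example}

\section{Hyperplane sections of complete intersections}\label{S3}

In this section $X=V(f_1,\ldots,f_c)\subset \PP^N$ is a smooth complete intersection of dimension $n\geq 2$, with $c\geq 1$ and degrees $2\leq d_1\leq \cdots\leq d_c$. Let $H=V(\ell)$ be any hyperplane, $Y=X\cap H$, and $r\colon H^n_{\pr}(X)\to H^n(Y)$ the restriction. We write $h$ for the hyperplane class.

\begin{prop}\label{prop-ci}
The complement $X\setminus Y$ is $(n-1)$-connected. We have $b_j(Y)=b_j(\PP^{n-1})$ for $j\neq n-1,n$, and
$$b_n(Y)=b_n(\PP^{n-1})+\rk(r).$$
In particular, $Y$ is palindromic if and only if $r=0$.
\end{prop}

\begin{proof}
Replace $f_i$ ($i\geq 2$) by $f_i+B_if_1$ with $B_i$ general of degree $d_i-d_1$. Then $Z:=V(f_2,\ldots,f_c)$ is smooth along $Z\cap V(f_1)=X$, and smooth elsewhere by Bertini. By Proposition \ref{prop-lef} and induction on $c$, the inclusion of $X\setminus Y$ in $\PP^N\setminus H\cong\CC^N$ is $n$-connected.

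It follows that $H^j_c(X\setminus Y)=0$ for $n<j<2n$. So $H^j(X)\to H^j(Y)$ is bijective for $n<j\leq 2n-2$ and surjective for $j=n$. It is bijective for $j<n-1$ by weak Lefschetz. Finally, if $n$ is even, the functional $\alpha\mapsto \int_{[Y]}\alpha\cup h^{n/2-1}$ kills the image of $r$ but not $h^{n/2}$.
\end{proof}

Theorem \ref{th-gen} does not cover intersections of quadrics. The next lemma takes care of this, by moving all the equations at once. For forms $A_i$ of degrees $d_i-1$, put $g_i:=f_i+\ell A_i$ and $X_A:=V(g_1,\ldots,g_c)$. Since $X_A\cap H=Y$, every $X_A$ has dimension $n$.

\begin{lem}\label{lem-node}
If $X$ is not a quadric hypersurface, then some $X_A$ is one-nodal, with its node off $H$.
\end{lem}

\begin{proof}
We first find a point $p\notin H$ and a form $B$ such that $f_c+\ell^2B$ is singular at $p$. If $d_c\geq 3$, this can be done for any $p\notin H$.

Otherwise all $d_i=2$ and $c\geq 2$. Write $q_{\lambda}=\sum\lambda_if_i$. The morphism $X\times \PP^{c-1}\to (\PP^N)^{\vee}$ sending $(v,\lambda)$ to $dq_{\lambda}(v)$ is given by sections of $\co(1,1)$, hence is finite. Suppose $q_{\lambda}|_H$ were degenerate for general $\lambda$. By Bertini it would have a singular point $v$ in the base locus $Y$, and $(v,\lambda)$ would map to $H$. This contradicts finiteness, as $c\geq 2$. So after a change of basis, $f_c|_H$ is nondegenerate. Completing the square, some $f_c+B\ell^2$ with $B\in \CC$ is a cone over a smooth quadric in $H$, with vertex $p\notin H$.

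In either case, consider the affine space of those $A$ for which all $g_i$ vanish at $p$ and $g_c$ is singular at $p$. It contains a point at which every $g_i-f_i$ is divisible by $\ell^2$, so that $X_A$ is smooth along $Y$. The same is therefore true for a general $A$ in this space. For general $A$, the hypersurface $V(g_c)$ has a node at $p$ and is smooth off $H\cup\{p\}$. (For $d_c\geq 3$ argue as in Theorem \ref{th-gen}; for $d_c=2$ it is the cone just found.) The remaining $g_i$ have arbitrary differentials at $p$, and move without base points off $H\cup \{p\}$. So $X_A$ has a node at $p$ and no other singularity.
\end{proof}

\begin{thm}\label{th-ci}
\textup{(i)} Suppose that $H^n_{\pr}(X)=0$, or that $H^n_{\pr}(X)$ is an irreducible Hodge structure and $X$ is not a quadric. Then every hyperplane section of $X$ is palindromic.

\textup{(ii)} All hyperplane sections of a general complete intersection $X$ are palindromic if and only if $X$ is not a cubic surface, an even-dimensional quadric, or an even-dimensional intersection of two quadrics.
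\end{thm}

\begin{proof}
(i) By Proposition \ref{prop-ci} we may assume that $H^n_{\pr}(X)\neq 0$, and it suffices to show that $\ker(r)\neq 0$.

We note that the vanishing cycle of any one-nodal complete intersection of the given type is nonzero. Indeed, the tuples $(f_1,\ldots,f_c,p)$ such that the $f_i$ vanish at $p$ with dependent differentials form an irreducible variety. The one-nodal ones form an open subset, on which nonvanishing of the vanishing cycle is a locally constant condition. For the general such tuple $V(f_1,\ldots,f_{c-1})$ is smooth, and the facts recalled in \S\ref{S2} apply.

Now take a smooth $X_{A'}$ near the one-nodal member provided by Lemma \ref{lem-node}. Its vanishing cycle is nonzero and restricts to zero on $Y$. As the smooth $X_A$ form a connected family containing $X$, we get $\ker(r)\neq 0$.

(ii) The three listed types are exactly those for which $H^n_{\pr}(X)$ is of Tate type \cite[2.9]{SGA}. For any other type, (i) applies to the very general $X$ by Lemma \ref{lem-irr}. The set of $X$ with a non-palindromic hyperplane section is constructible, so it is not Zariski dense.

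In each of the listed cases, $X$ contains a linear subspace $\Lambda$ of dimension $\tfrac n2$ (see \cite{Re} for two quadrics). The class of $\Lambda$ is not a multiple of $h^{n/2}$, since its self-intersection would then be $1/\deg(X)\notin\ZZ$. So $\int_{\Lambda}\alpha\neq 0$ for some primitive class $\alpha$, and $r\neq 0$ for every hyperplane containing $\Lambda$.
\end{proof}

Let $\VV$ be the local system of primitive middle cohomologies of the smooth hyperplane sections. Denote by $\IC(\VV)$ its intersection complex on $(\PP^N)^{\vee}$, normalized to restrict to $\VV$ in degree $0$. The obstructions of \cite{Br} are the stalks of the higher cohomology sheaves of this complex.

\begin{cor}\label{cor-ic}
If $X$ is general and not of the three types in Theorem \ref{th-ci}\textup{(ii)}, then $\mathcal{H}^i\IC(\VV)=0$ for all $i>0$.
\end{cor}

\begin{proof}
The universal hyperplane section $\pi\colon \mathcal{Y}\to (\PP^N)^{\vee}$ has smooth total space. By the Decomposition Theorem \cite[6.2.5]{BBD}, the complex $\IC(\VV)[1-n]\oplus\bigoplus_{j=0}^{n-1}\QQ[-2j]$ is a direct summand of $R\pi_*\QQ$. Since every fiber is palindromic, the constant summands already account for the stalks in degrees $\geq n$.
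\end{proof}

The connectivity of $X\setminus Y$ also gives integral information.

\begin{cor}\label{cor-fact}
Let $X$ be a smooth complete intersection fourfold with no nonzero rational Hodge class in $H^4_{\pr}(X)$. Then every hyperplane section $Y$ has $\mathrm{Cl}(Y)=\ZZ h$, and in particular is factorial.
\end{cor}

\begin{proof}
As $N_{X/\PP^N}(-1)$ is ample, $Y$ has isolated singularities, and so is normal. Its smooth locus $Y^{\circ}$ has $H^1(Y^{\circ})\cong H_5(Y)=0$ and $H^2(Y^{\circ},\ZZ)\cong H_4(Y,\ZZ)$. A resolution $\tilde{Y}\supset Y^{\circ}$ therefore has $\mathrm{Pic}^0(\tilde{Y})=0$. A divisor on $\tilde Y$ whose class vanishes on $Y^{\circ}$ is homologous, hence linearly equivalent, to an exceptional one. So $\mathrm{Cl}(Y)$ embeds in $H_4(Y,\ZZ)$. This in turn embeds in $H_4(X,\ZZ)\cong H^4(X,\ZZ)$, because $H_5(X,Y;\ZZ)\cong H^3(X\setminus Y,\ZZ)=0$. The image consists of rational multiples of $h^2$, and $h^2$ is indivisible by weak Lefschetz.
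\end{proof}

\section{Linear sections of higher codimension}\label{S4}

We turn to sections of a hypersurface by linear subspaces of any dimension. Such a section is a hyperplane section of a larger one, but the larger one need not be general, and Lemma \ref{lem-irr} no longer applies. We replace it by an infinitesimal argument.

\begin{thm}\label{th-lin}
Let $X\subset \PP^N$ be a general hypersurface of degree $d$, and let $1\leq m\leq N-2$. If
$$d\geq 2N-m-1,$$
then every linear subspace $L\cong \PP^{m+1}$ meets $X$ in a palindromic hypersurface of $L$ with at most isolated singularities.
\end{thm}

\begin{cor}\label{cor-lin}
Let $N\geq 3$ and $d\geq 2$. All linear sections of a general hypersurface $X\subset\PP^N$ of degree $d$ are palindromic if and only if $d\geq 2N-2$.
\end{cor}

\begin{proof}
Sufficiency follows from the Theorem, as finite sets and $X$ itself are palindromic. If $d\leq 2N-3$, it is classical that $X$ contains a line. A general plane through this line cuts out a curve of degree $d$ in which the line has multiplicity one. This curve has $b_0=1$ and $b_2\geq 2$.
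\end{proof}

\subsection*{A multiplication lemma}
Write $S=\oplus S_j=\CC[x_0,\ldots,x_s]$, with $s\geq 1$. Green's theorem \cite{Gr} says that a base-point-free subspace $W\subset S_d$ of codimension $c$ satisfies $W\cdot S_j=S_{d+j}$ for $j\geq c$. In the next statement the codimension can be as large as $k(s+1)$, but the bound is independent of $s$.

\begin{lem}\label{lem-green}
Let $W\subset S_d$ be base-point-free, and suppose that
$$W+S_1G_1+\cdots+S_1G_k=S_d$$
for some $G_1,\ldots,G_k\in S_{d-1}$. Then $W\cdot S_j=S_{d+j}$ for all $j\geq 2k$.
\end{lem}

\begin{proof}
We may assume $k\geq 1$. Put $Q:=S/(W)$. For $j\geq 0$ the map
$$\varphi\colon S_{j+1}^{\oplus k}\to Q_{d+j},\qquad (a_i)\mapsto \textstyle\sum a_iG_i,$$
is surjective by hypothesis. On $\PP^s$, let $\cF:=\co(1)^{\oplus k}$ and $M:=\Omega^1(1)=\ker\{S_1\otimes \co\to\co(1)\}$. Thus $\varphi$ is defined on $H^0(\cF(j))$.

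We construct relations for $\varphi$ of two kinds. First, the kernel $K$ of $\varphi\colon S_1^{\oplus k}\to Q_d$ gives a map $K\otimes \co\to \cF$. Second, for each $P$ in a basis of $S_{d-1}$, choose a linear map $\sigma_P\colon S_1\to S_1^{\oplus k}$ with $\varphi(\sigma_P(x))=xP$ in $Q_d$. It induces $S_1\otimes \co\to \cF$, which we restrict to $M$. Adding all these maps gives
$$\psi\colon \cE:=(K\otimes \co)\oplus (S_{d-1}\otimes M)\to \cF.$$
A section of $M(j)$ is a sum $\sum x_a\otimes R_a$ with $\sum x_aR_a=0$, and $\varphi$ sends its image $\sum R_a\sigma_P(x_a)$ to $P\sum x_aR_a=0$. So $\varphi$ kills the image of $H^0(\cE(j))$. It remains to show that $H^0(\cE(j))\to H^0(\cF(j))$ is onto for $j\geq 2k$.

We check first that $\psi$ is surjective. Fix $p\in \CC^{s+1}\setminus\{0\}$, and suppose $\lambda\in \CC^k$ annihilates the image of $\psi$ at $[p]$. The functional $\mu(a_1,\ldots,a_k):=\sum \lambda_ia_i(p)$ on $S_1^{\oplus k}$ kills $K$. So it descends to $Q_d$, that is, to a functional $\bar{\mu}$ on $S_d$ killing $W$. The fiber of $M$ at $[p]$ consists of the linear forms $x$ with $x(p)=0$, and for these $\bar{\mu}(xP)=\mu(\sigma_P(x))=0$. Hence $\bar{\mu}$ is a multiple of evaluation at $p$. Since $W$ is base-point-free, $\bar{\mu}=0$, and so $\lambda=0$.

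The Buchsbaum--Rim complex of a surjection of vector bundles is exact \cite[App.~B.2]{La}. For $\psi$ it reads $\cdots\to \cC_2\to \cC_1\to \cE\to \cF\to 0$, with
$$\cC_q=\textstyle\bigwedge^{k+q}\cE\otimes \mathrm{Sym}^{q-1}\cF^{\vee}\otimes \det \cF^{\vee}.$$
It therefore suffices to prove that $H^q(\cC_q(j))=0$ for $q\geq 1$ and $j\geq 2k$. Now $\cC_q(j)$ is a direct sum of bundles $(\mathbb{S}_{\nu}M)(t)$, where $\mathbb{S}_{\nu}$ is a Schur functor with $|\nu|\leq k+q$, and $t=j-k-q+1$. By Bott's theorem \cite[4.1.9]{We}, for $1\leq q\leq s$ the group $H^q((\mathbb{S}_{\nu}M)(t))$ vanishes unless
$$(\nu_1-1,\ldots,\nu_q-1,\,t+q,\,\nu_{q+1},\ldots,\nu_s)$$
is non-increasing. In our case this would force $\nu_q\geq j-k+2\geq k+2$. But then $|\nu|\geq q(k+2)>k+q$, which is impossible.
\end{proof}

\subsection*{Moving the linear subspace}
Set $k:=N-m-1\geq 1$, so that the hypothesis of Theorem \ref{th-lin} becomes
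\begin{equation}\label{eq-d}
d\geq 2k+m+1.
\end{equation}
Choose coordinates $x_0,\ldots,x_{m+1},y_1,\ldots,y_k$ on $\PP^N$. Let $L=V(y_1,\ldots,y_k)$, with coordinate ring $S$. For a form $F$ of degree $d$ on $\PP^N$, write
$$f:=F|_L,\qquad G_i:=\tfrac{\partial F}{\partial y_i}\big|_L,$$
and let $J(\cdot)$ denote Jacobian ideals. Call a constructible set $\Sigma\subset S_d$ \emph{unavoidable} if the $\mathrm{GL}_{N+1}$-translates of $\{F\mid f\in \Sigma\}$ are dense in the space of all forms of degree $d$. If a finite union is unavoidable, then so is one of its members. If $\Sigma$ is not unavoidable, then no section of a general hypersurface by a $\PP^{m+1}$ has its equation in $\Sigma$.

\begin{lem}\label{lem-dom}
Let $\Sigma\subset S_d$ be smooth, irreducible, locally closed and unavoidable. Then for general $F$ with $f\in \Sigma$, we have
\begin{equation}\label{eq-dom}
T_f\Sigma+J(f)_d+S_1G_1+\cdots+S_1G_k=S_d.
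\end{equation}
\end{lem}

\begin{proof}
The action map from $\mathrm{GL}_{N+1}\times\{F\mid f\in \Sigma\}$ to the space of forms is dominant and equivariant. So it is a submersion at $(1,F)$ for general $F$. The image of its differential there is $J(F)_d+\{P\mid P|_L\in T_f\Sigma\}$. Now restrict to $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-lin}]
We must show that neither of the following constructible subsets of $S_d$ is unavoidable:
\begin{itemize}
\item[(a)] the forms (including $0$) whose singular locus in $L$ has positive dimension;
\item[(b)] the forms $f$ with at most isolated singularities for which $Y_f:=V(f)$ is not palindromic.
\end{itemize}
Otherwise one of them contains a set $\Sigma$ as in Lemma \ref{lem-dom}, which we are free to replace by a dense open subset. Let $F$ be general with $f\in \Sigma$.

\emph{Case} (a). Choose a component of $\{(f',x)\in \Sigma\times L\mid x\in \sing(f')\}$ which dominates $\Sigma$ with fibers of positive dimension. By generic smoothness, its reduction is submersive over $\Sigma$ at a general point $x$ of the fiber over $f$. So any arc $f_t$ in $\Sigma$ through $f$ lifts to an arc of singular points $x_t$ through $x$. Differentiating $f_t(x_t)=0$ gives $\dot{f}(x)=0$. Hence $T_f\Sigma$ and $J(f)_d$ both vanish on some irreducible curve $C\subset \sing(f)$.

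Let $a\geq 1$ be the dimension of the linear span of $C$. Linear forms have $a+1$ distinct orders of vanishing at a smooth point of $C$, so their $d$-fold products have at least $ad+1$. Restricting \eqref{eq-dom} to $C$ yields
$$ad+1\leq \dim (S_d|_C)\leq k(a+1)\leq 2ka,$$
contradicting \eqref{eq-d}.

\emph{Case} (b). Let $\hat{S}=S[y_1]$ be the coordinate ring of $\PP^{m+2}=V(y_2,\ldots,y_k)$. Let $B\subset \hat{S}_d$ be the smooth variety of those forms which define smooth hypersurfaces and restrict on $L$ to an element of $\Sigma$. The restriction $\hat{F}$ of $F$ to $\PP^{m+2}$ lies in $B$. Indeed $V(\hat F)$ is smooth off $L$ by Bertini, and smooth along $Y_f$ because the general form $G_1$ has no zero on the finite set $\sing(f)$. For the same reason
$$W:=T_f\Sigma+J(f)_d+S_1G_1$$
is base-point-free. By \eqref{eq-dom} and Lemma \ref{lem-green}, applied to the $k-1$ forms $G_2,\ldots,G_k$, the ideal of $S$ generated by $W$ contains all forms of degree at least $d+2k-2$. The preimage of $W$ in $\hat{S}_d$ is $T_{\hat{F}}B+J(\hat{F})_d$, and it contains $y_1\hat{S}_{d-1}$. So in the Jacobian ring $R:=\hat{S}/J(\hat{F})$ we have
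\begin{equation}\label{eq-gen}
T_{\hat{F}}B\cdot R_{j-d}=R_j\qquad (j\geq d+2k-2).
\end{equation}

Shrink $\Sigma$ so that the groups $H^{m+1}(Y_f)$ form a local system. Over $B$, the restriction maps
$$r\colon H^{m+1}_{\pr}(V(\hat{F}))\to H^{m+1}(Y_f)$$
are then a morphism of local systems, and fiberwise of mixed Hodge structures. So $\cA:=\ker(r)^{\perp}$ is a sub-variation of Hodge structure of the primitive cohomology. It is nonzero by Proposition \ref{prop-ci}, since $Y_f$ is not palindromic. Let $p$ be minimal with $\cA^{p,q}\neq 0$, where $p+q=m+1$. As $r$ embeds $\cA$ in the cohomology of a variety of dimension $m$, we have $q\leq m$, that is, $p\geq 1$.

We now use the description of the infinitesimal variation of Hodge structure of a hypersurface due to Griffiths, and Macaulay's theorem \cite[Ch.~6]{Vo}. They say that $H^{p,q}_{\pr}\cong R_{(q+1)d-m-3}$; that a tangent vector acts as a map $H^{p,q}_{\pr}\to H^{p-1,q+1}_{\pr}$ by multiplication, up to a nonzero constant; and that $R$ is Gorenstein with socle in degree $(m+3)(d-2)$. Let $\rho\in R_{(q+1)d-m-3}$ correspond to a nonzero element of $\cA^{p,q}$. Since $\cA^{p-1,q+1}=0$, we have $\rho\cdot T_{\hat{F}}B=0$. The degree complementary to that of $\rho$ is
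$$j=(p+1)d-m-3\geq 2d-m-3\geq d+2k-2,$$
where the last inequality is \eqref{eq-d}. By \eqref{eq-gen}, $\rho\cdot R_j=0$. Gorenstein duality now gives $\rho=0$, a contradiction.
\end{proof}

\begin{rem}
By Corollary \ref{cor-lin}, the bound in Theorem \ref{th-lin} is sharp for $m=1$. It is not sharp for every individual $m$: for $m=N-2\geq 2$, Theorem \ref{th-ci} gives the conclusion for all $d\geq 3$. We do not determine the optimal bound for the intermediate values of $m$.
\end{rem}

\end{document}
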